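\documentclass[10pt]{article}
\usepackage{amssymb, amsfonts, amsthm}
\usepackage[leqno]{amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\def\pt{\partial}
\def\bpt{\bar{\partial}}
\def\ud{\mathrm{d}}
\def\eps{\varepsilon}

\begin{document}

\title{\textbf{Anomaly Flows and the Dilaton Estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the dilaton estimates of Fei and Picard for the Anomaly flow and its T-dual. In terms of the associated balanced metric, the two flows imply the same scalar heat equation, and both estimates are the minimum principle for it. The equation follows from the Leibniz rule and linear algebra, with no use of connections or curvature.
\end{abstract}

\section{Introduction}

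Let $X$ be a compact complex manifold of dimension $n\geq3$ with a nowhere vanishing holomorphic $(n,0)$-form $\Omega$. We call $(X,\Omega)$ a Calabi-Yau manifold, whether or not it is K\"ahler. This note concerns smooth families of Hermitian metrics $\omega=\omega_t$ which solve either the \emph{Anomaly flow} with zero slope
\begin{equation}\label{af}
\pt_t\left(\|\Omega\|_\omega\,\omega^{n-1}\right)=i\pt\bpt\left(\omega^{n-2}\right),
\end{equation}
or the \emph{dual Anomaly flow}
\begin{equation}\label{daf}
\pt_t\left(\|\Omega\|_\omega\,\omega^{n-1}\right)=-i\pt\bpt\left(\|\Omega\|_\omega^{\frac{2(n-2)}{n-1}}\omega^{n-2}\right).
\end{equation}
The \emph{dilaton} $\|\Omega\|_\omega$ is the positive function defined by $\|\Omega\|^2_\omega\,\omega^n=\mu$, where $\mu$ is the fixed volume form $n!\,i^{n^2}\Omega\wedge\bar\Omega$. A metric $\eta$ is \emph{balanced} \cite{Mi} if $\ud\eta^{n-1}=0$, and $\omega$ is \emph{conformally balanced} if $\ud(\|\Omega\|_\omega\,\omega^{n-1})=0$.

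The flow (\ref{af}) is due to Phong-Picard-Zhang \cite{PPZ1,PPZ3} and has its origin in the Hull-Strominger system. Fei-Picard \cite{FPi} obtained (\ref{daf}) from it by T-duality. Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[Fei-Picard {\cite[Theorem 1.1]{FPi}}]\label{main}
Let $(X,\Omega)$ be a compact Calabi-Yau manifold of dimension $n\geq3$, and let $\omega_t$, $t\in[0,T]$, be Hermitian metrics with $\omega_0$ conformally balanced.
\smallskip
\par\noindent (a) If $\omega_t$ solves (\ref{af}), then $\|\Omega\|_{\omega_t}\leq\sup_X\|\Omega\|_{\omega_0}$ on $X\times[0,T]$.
\smallskip
\par\noindent (b) If $\omega_t$ solves (\ref{daf}), then $\|\Omega\|_{\omega_t}\geq\inf_X\|\Omega\|_{\omega_0}$ on $X\times[0,T]$.
\end{thm}

The condition $n\geq3$ is implicit in \cite{FPi}, and the statement is false for $n=2$; see \S\ref{surfaces}.

The proof in \cite{FPi} starts from a formula for the whole tensor $\pt_t\omega$. For (\ref{af}) this formula is taken from \cite{PPZ3}, and for (\ref{daf}) it is computed afresh. Each computation uses Hodge star formulas and the curvature identities for conformally balanced metrics of \cite{PPZ2}, and treats $n=3$ separately. Taking traces then shows that certain integrals of powers of the dilaton are monotone, and the estimates follow as the exponent tends to $\pm\infty$. One can shorten the last step by applying the maximum principle to the traced equations, as is done for stationary points in \cite{PPZ3,FPi}, but the tensor computation remains. Fei-Phong \cite{FPh} found a more compact form of (\ref{af}) in terms of $\|\Omega\|_\omega\,\omega$, which is derived by a computation of the same kind.

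We avoid this computation altogether. Let $\eta=\|\Omega\|_\omega^{1/(n-1)}\omega$ be the balanced metric associated to $\omega$. When either flow is wedged with $\eta$, the balanced condition removes all cross terms, and what is left is
\[
(n-1)\frac{\pt_tu}{u}=\Delta_\eta u+\frac{|\pt\eta|_\eta^2}{n-1}\,u,\qquad u=\|\Omega\|_\omega^{\mp\frac{n-2}{n-1}},
\]
with the upper sign for (\ref{af}) and the lower sign for (\ref{daf}). Both parts of Theorem \ref{main} say that $u$ stays above its initial minimum.

The ingredients are known. The conformal change to a balanced metric is standard \cite{LY}. It is applied to the flows with conformally K\"ahler data in \cite[\S4.1]{PPZ3} and \cite[\S5.1]{FPi}, and to (\ref{af}) with general data by Bedulli-Vezzoni \cite[Lemma 3.1]{BV}, who use it to prove stability. Wedging the flow with the metric is one step of the computation in \cite[\S3]{PPZ3}. The sign of the last term comes from the fact that $\pt\eta$ is primitive, which Popovici \cite[Proposition 1.1]{Po} used in a similar way in a quick proof that balanced pluriclosed metrics are K\"ahler. Our contribution is to combine these observations into a direct derivation of one equation for both flows in all dimensions $n\geq 3$.

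Section \ref{section-evol} contains the complete proof of Theorem \ref{main}, and the later sections are not needed for it. In Section \ref{section-monotone} we recover the monotone quantities of \cite{FPi}, with a larger range of exponents for the dual flow. Section \ref{section-examples} gives two examples.

\section{Evolution Equations and the Dilaton Estimate}\label{section-evol}

\subsection{Balanced metrics}

Let $\eta$ be a Hermitian metric, and define $\Delta_\eta$ by $(\Delta_\eta f)\,\eta^n=n\,i\pt\bpt f\wedge\eta^{n-1}$. At a point, choose a basis $e^j$ of $(1,0)$-forms with $\eta=\sum_j\sigma_j$, where $\sigma_j=ie^j\wedge\bar e^j$. The norm $|\cdot|_\eta$ is the one for which the monomials in $e^j,\bar e^k$ are orthonormal.

We need one case of the classical pointwise Hodge-Riemann relations \cite[\S1.2]{Hu}: if $\beta$ is a $(2,1)$-form with $\beta\wedge\eta^{n-2}=0$, then
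\begin{equation}\label{HR}
-i\beta\wedge\bar\beta\wedge\eta^{n-3}=\frac{|\beta|_\eta^2}{n(n-1)(n-2)}\,\eta^n.
\end{equation}
For completeness, here is the verification. Write
\[
\beta=\sum_{j<k,\ l\neq j,k}a_{jkl}\,e^j\wedge e^k\wedge\bar e^l+\sum_{j\neq k}b_{jk}\,e^j\wedge\sigma_k,
\]
and put $b_{jj}=0$. The hypothesis says that $\sum_kb_{jk}=0$ for each $j$. The only $(3,3)$-monomials not killed by $\eta^{n-3}$ are the multiples of $\sigma_j\wedge\sigma_k\wedge\sigma_l$. In $-i\beta\wedge\bar\beta$ they arise by pairing $e^j\wedge e^k\wedge\bar e^l$ with its own conjugate, which gives the sign $+$, and by pairing $e^j\wedge\sigma_k$ with $\bar e^j\wedge\sigma_l$ for $k\neq l$, which gives the sign $-$. So the left side of (\ref{HR}) is $\frac{(n-3)!}{n!}\eta^n$ times
\[
\sum|a_{jkl}|^2-\sum_j\sum_{k\neq l}b_{jk}\overline{b_{jl}}=\sum|a_{jkl}|^2+\sum|b_{jk}|^2=|\beta|_\eta^2.
\]

\begin{prop}\label{key}
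If $\eta$ is balanced, then every smooth function $f$ satisfies
\[
n\,\eta\wedge i\pt\bpt\left(f\eta^{n-2}\right)=\left(\Delta_\eta f+\frac{|\pt\eta|_\eta^2}{n-1}\,f\right)\eta^n.
\]
\end{prop}

\begin{proof}
The balanced condition says that $\pt\eta\wedge\eta^{n-2}=\bpt\eta\wedge\eta^{n-2}=0$. Consider
\[
\gamma=\bpt\left(f\eta^{n-2}\right)=\bpt f\wedge\eta^{n-2}+(n-2)f\,\bpt\eta\wedge\eta^{n-3}.
\]
Wedging with $\eta$ kills the second term, and wedging with $\pt\eta$ kills the first. Since also $\pt\eta^{n-1}=0$, we get
\[
\begin{split}
\eta\wedge i\pt\gamma&=i\pt(\eta\wedge\gamma)-i\pt\eta\wedge\gamma\\
&=i\pt\bpt f\wedge\eta^{n-1}-(n-2)f\,i\pt\eta\wedge\bpt\eta\wedge\eta^{n-3}.
\end{split}
\]
Now apply (\ref{HR}) to $\beta=\pt\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

Let $\eps=1$ in case (a) and $\eps=-1$ in case (b), and set
\[
\eta=\|\Omega\|_\omega^{\frac1{n-1}}\omega,\qquad u=\|\Omega\|_\omega^{-\eps\frac{n-2}{n-1}}.
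\]
In both cases, the flow and the relation $\|\Omega\|_\omega^2\,\omega^n=\mu$ become
\begin{equation}\label{unified}
\pt_t\left(\eta^{n-1}\right)=\eps\,i\pt\bpt\left(u\,\eta^{n-2}\right),\qquad \eta^n=u^\eps\mu.
\end{equation}
The form $\eta^{n-1}$ is closed at $t=0$ and has closed time derivative, so $\eta$ is balanced for all $t$. By the second equation in (\ref{unified}),
\[
n\,\eta\wedge\pt_t\left(\eta^{n-1}\right)=(n-1)\,\pt_t\left(\eta^n\right)=\eps\,(n-1)\frac{\pt_tu}{u}\,\eta^n.
\]
Wedge the first equation in (\ref{unified}) with $n\eta$ and use Proposition \ref{key}. The sign $\eps$ cancels, leaving
\begin{equation}\label{heat}
(n-1)\frac{\pt_tu}{u}=\Delta_\eta u+\frac{|\pt\eta|_\eta^2}{n-1}\,u.
\end{equation}

Let $\delta>0$, and take a point where $u+\delta t$ attains its minimum over $X\times[0,T]$. If $t>0$ at this point, then $\pt_tu\leq-\delta$ and $\Delta_\eta u\geq0$ there, which contradicts (\ref{heat}) because $u>0$. Hence the minimum is attained at $t=0$. Letting $\delta\to0$ gives
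\[
u\geq\min_Xu(\cdot,0)\quad\text{on }X\times[0,T].
\]
As $n\geq3$, the function $u$ is a negative power of $\|\Omega\|_\omega$ in case (a) and a positive power in case (b). This proves both estimates. \qed

\section{Monotone Quantities and Stationary Points}\label{section-monotone}

The original proof goes through the functionals
\[
\mathcal F_\alpha(\omega)=\int_X\|\Omega\|_\omega^\alpha\,\frac{\omega^n}{n!}.
\]
They are shown in \cite[\S4]{FPi} to be nonincreasing along (\ref{af}) for $\alpha>2$, and along (\ref{daf}) for $\alpha\leq\frac2{n-1}$. Equation (\ref{heat}) gives both statements, and extends the second to a range which contains $\alpha=1$ in every dimension.

\begin{thm}
For conformally balanced initial data, $\mathcal F_\alpha$ is nonincreasing along (\ref{af}) if $\alpha\geq2$, and along (\ref{daf}) if $\alpha\leq\frac n{n-1}$.
\end{thm}

\begin{proof}
We keep the notation of \S\ref{proof}. Put $p=\eps\frac{n-1}{n-2}(\alpha-2)$, so that $\mathcal F_\alpha=\frac1{n!}\int_Xu^{-p}\mu$. Using (\ref{heat}) and integrating by parts against the closed form $\eta^{n-1}$, we find
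\[
\begin{split}
\frac{\ud}{\ud t}\mathcal F_\alpha&=-p\int_Xu^{-p-\eps}\,\frac{\pt_tu}{u}\,\frac{\eta^n}{n!}\\
&=-\frac p{n-1}\int_Xu^{1-p-\eps}\left((p+\eps)\,|\pt\log u|_\eta^2+\frac{|\pt\eta|_\eta^2}{n-1}\right)\frac{\eta^n}{n!}.
\end{split}
\]
This is nonpositive when $p\geq0$ and $p+\eps\geq0$. For $\eps=1$ these conditions mean $\alpha\geq2$, and for $\eps=-1$ they mean $\alpha\leq\frac n{n-1}$.
\end{proof}

\begin{rmk}
At a conformally balanced stationary point of either flow, integrating (\ref{heat}) against $\eta^n$ gives $\pt\eta=0$. Then $\Delta_\eta u=0$, so $u$ is locally constant and $\omega$ is K\"ahler Ricci-flat. This recovers the description of the stationary points in \cite{FT,PPZ3,FPi}. Similarly, the case $f=1$ of Proposition \ref{key} gives the theorem of Matsuo-Takahashi \cite{MT} that a balanced metric with $i\pt\bpt\eta^{n-2}=0$ is K\"ahler.
\end{rmk}

\section{Examples}\label{section-examples}

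\subsection{Quotients of $SL(2,\mathbb C)$}

The homogeneous example of \cite[\S5.5]{FPi} gives a check on the sign and the constant of the last term in (\ref{heat}). On a compact quotient of $SL(2,\mathbb C)$, take a holomorphic coframe with $\ud e^1=-e^2\wedge e^3$ and its cyclic permutations. Let $\Omega=e^1\wedge e^2\wedge e^3$ and $\chi=\sum_j ie^j\wedge\bar e^j$. Then
\[
\ud\chi^2=0,\qquad \chi^3=\mu,\qquad i\pt\bpt\chi=\tfrac12\chi^2,\qquad|\pt\chi|_\chi^2=3.
\]
For $\eta=r(t)\chi$, the system (\ref{unified}) reads $\dot r=\eps u/4$ and $u=r^{3\eps}$. Hence $2\dot u/u=3u/(2r)$ for both flows. This agrees with (\ref{heat}), since $|\pt\eta|_\eta^2=3/r$.

\subsection{Complex surfaces}\label{surfaces}

When $n=2$, both flows reduce to $\pt_t(\|\Omega\|_\omega\,\omega)=0$, and $\|\Omega\|_\omega\,\omega$ does not change when $\omega$ is rescaled. If $\omega_0$ is a flat metric on a two-dimensional complex torus, then $\omega_t=e^{ct}\omega_0$ is a solution for every $c\in\mathbb R$, with $\|\Omega\|_{\omega_t}=e^{-ct}\|\Omega\|_{\omega_0}$. So neither part of Theorem \ref{main} extends to $n=2$.

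\end{document}
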